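\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{True and empirical excess risks in high-dimensional singular models:\\ neural networks, Gaussian mixtures and the slope heuristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study empirical risk minimization over non-identifiable models of growing dimension. The models are deep $\tanh$ networks, fitted by least squares under heteroscedastic noise or by logistic loss, and finite Gaussian location mixtures, fitted by maximum likelihood. The number of units or components is bounded, and the dimension $d$ of the data is large and small relative to the sample size $n$, with no logarithmic gap. We prove that the true and empirical excess risks are both equal, to first order, to a squared Gaussian width divided by $n$. This holds at any degree of overparametrization. It is uniform over the target, outside a bounded number of dyadic values of $n/d$. The slope heuristics follows. For mixtures, the minimal penalty grows linearly with the number of components. Under a standard normal target we compute its slope exactly: it is the squared ground state energy of a spherical spin glass. This slope always exceeds that of Akaike's penalty.\bigskip

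\noindent\textbf{keywords:} Excess risk, Slope heuristics, Singular model, Neural network, Gaussian mixture, Tangent cone, Spin glass.
\end{abstract}

\section{Introduction}

The slope heuristics of Birg\'e and Massart \cite{BM} calibrates a penalty by doubling the smallest penalty that prevents overfitting. Arlot and Massart \cite{AM} observed that the factor two rests on a statement about a single model: the true and the empirical excess risks should be equivalent. They proved this for histograms. Saumard \cite{S} proved it in heteroscedastic regression for linear models with a localized basis, when the estimator is consistent in sup-norm. He also asked how far bounds with the exact leading constant can be extended beyond such special cases. Model selection results for these linear models were obtained in \cite{S2,NS}.

For a linear model, the leading constant is a sum of variances, and the usual resampling and $C_p$-type arguments give access to it. The heuristics is most useful when no such formula is available. Its best known application is the choice of the number of components of a mixture \cite{BMM}. An overfitted mixture is not identifiable, its Fisher information is singular, and its likelihood is not concave. The same is true of an overparametrized neural network. For mixtures, the heuristics is supported by experiments and partial results \cite[Section 8.3.2]{A}, and the meaning of the observed linear growth of the log-likelihood is debated \cite{Ba}.

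Singular models have been studied extensively when the dimension is fixed. Following Chernoff \cite{Ch}, the likelihood ratio converges to the squared supremum of a Gaussian process over a tangent cone \cite{DG,LS,F,D}. Watanabe \cite{W} showed that the expected training and generalization errors of the maximum likelihood estimator are then symmetric. In that regime both errors stay random after normalization, and the approximations are not uniform in the dimension or in the target. In growing dimension, local entropy bounds give the minimax rate $d/n$ for the squared Hellinger risk in mixtures, up to a constant \cite{DWYZ}; see also \cite{GH}. Nonconvex risk minimization has also been studied when $n/d$ stays bounded, through universality theorems \cite{MS} and algorithmic thresholds \cite{MZ}. To our knowledge, the leading constant of the excess risks was not known for overfitted mixtures or networks of growing dimension.

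We obtain three results in the range $1\ll d\ll n$.
\begin{enumerate}
\item For networks of any fixed architecture and for mixtures of any fixed order, both excess risks equal $\W^2/n$ up to $o(d/n)$, with probability $1-e^{-cd}$. Here $\W$ is a local Gaussian width of the model (Theorems \ref{main} and \ref{fixed}). For networks, the design need not be Gaussian or have independent coordinates, and the noise may be heteroscedastic.
\item The minimal penalty can be estimated from training errors, and the ideal penalty is twice as large (Corollary \ref{slope}).
\item For mixtures with $K$ components, $\W^2/d$ grows linearly in $K$. Under a standard normal target it tends to $1+(K-1)E_\rho^2$, where $E_\rho^2>2$ is given by a variational formula (Theorem \ref{mix}). Counting parameters would give $K$. Thus the slope heuristics holds in a problem where Wilks' approximation and AIC both fail at first order.
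\end{enumerate}

Section \ref{frame} presents the framework and Section \ref{outline} outlines the approach. The general theorems are stated in Section \ref{results}, and Section \ref{mixsec} treats mixtures in more detail. The proofs are in Section \ref{proofs}.

\section{Framework and notations}\label{frame}

\subsection{Models and estimators}

Fix an integer $k\ge1$ and a radius $\rho>0$. We observe $n$ i.i.d.\ copies of $(X,Y)$, or of $X$ alone, with law $P$ and empirical measure $P_n$. The vector $X$ takes values in $\R^d$.

A \emph{network} is a function $s:\R^d\to\R$ of the form
\[
s(x)=a_0+\sum_{j\le k}a_jz_j(x),\qquad z_j(x)=\tanh\Big(\ip{w_j}{x}+b_j+\sum_{i<j}c_{ji}z_i(x)\Big),
\]
where the Euclidean norms $|w_j|$ and the absolute values of all scalar parameters are at most $\rho$. A network \emph{model} is obtained by setting a prescribed collection of the vectors $w_j$ and of the scalars to zero. This covers every feedforward architecture with at most $k$ hidden units, whatever its depth.

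A \emph{mixture} is a density $s=\sum_{j\le k}\pi_jN(\mu_j,I_d)$ with $|\mu_j|\le\rho$. The mixture models are the sets $M_K$ of mixtures with at most $K$ components, for $K\le k$.

The target $s_*$ is a network or a mixture. We call \emph{shape} of $s_*$ the Gram matrix of its vectors $w_j$ or $\mu_j$, together with its scalar parameters. The shape does not involve $d$.

We consider three problems, with contrast $\gamma$. Put $\Lambda(t)=\ln(1+e^t)$.
\begin{description}
\item[(R)] Regression with networks: $\E[Y|X]=s_*(X)$ and $\gamma(s)=(Y-s(X))^2$. The conditional variance $\sigma^2(X)$ of $Y$ is unknown and need not be constant.
\item[(C)] Classification with networks: $Y\in\{0,1\}$, $\E[Y|X]=\Lambda'(s_*(X))$ and $\gamma(s)=2\Lambda(s(X))-2Ys(X)$.
\item[(M)] Density estimation with mixtures: $X$ has density $s_*$ and $\gamma(s)=-2\ln s(X)$.
\end{description}
For a model $M$, let $\hat s_M$ be any minimizer of $P_n\gamma(s)$ over $M$. Its true and empirical excess risks are
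\[
p_1(M)=P\big(\gamma(\hat s_M)-\gamma(s_*)\big),\qquad p_2(M)=P_n\big(\gamma(s_*)-\gamma(\hat s_M)\big).
\]

\subsection{Gaussian complexity}

Define a function $g_s$ and a random variable $\zeta$ as follows.
\[
\begin{array}{c|ccc}
&\text{(R)}&\text{(C)}&\text{(M)}\\ \hline
g_s& s-s_*&\Lambda''(s_*)^{1/2}(s-s_*)&s/s_*-1\\
\zeta& Y-s_*(X)&\ \Lambda''(s_*(X))^{-1/2}\,(Y-\Lambda'(s_*(X)))\ &1
\end{array}
\]
Let $\|\cdot\|_2$ be the norm of $L_2(P^X)$, and let $\G$ be the centered Gaussian process with $\E\,\G(g)\G(g')=P(\zeta^2gg')$. For $s_*\in M$ and $t>0$, set
\[
\W_M(t)=\frac1t\,\E\sup\{\G(g_s):s\in M,\ \|g_s\|_2\le t\}.
\]
The \emph{tangent cone} $\mathcal T_M$ is the set of $L_2$-limits of sequences $g_{s_i}/t_i$ with $s_i\in M$ and $t_i\downarrow0$. We set
\[
\W_M(0)=\E\sup\{\G(h):h\in\mathcal T_M,\ \|h\|_2\le1\}.
\]
For a well-specified linear model of dimension $D$ in regression, $\W^2$ is to first order the complexity $D\mathcal K_{1,M}^2/4$ of \cite{S}. Throughout, we write $\delta=\sqrt{d/n}$.

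\section{Outline of the approach}\label{outline}

Near the target, $P_n(\gamma(s_*)-\gamma(s))$ is close to $2P_n(\zeta g_s)-\|g_s\|_2^2$. Suppose that $g_s$ ranges over a cone, and let $S$ be the supremum of $P_n(\zeta h)$ over the unit ball of that cone. Optimizing along rays shows that the maximum is $S^2$ and that the maximizer has squared norm $S^2$. So $p_1\approx p_2\approx S^2$, with no need for linearity or convexity. Three facts are needed to justify this in growing dimension.

\emph{The model is close to a cone, uniformly in $d$.} Every $g_s$ depends on $x$ through $2k$ linear forms. The functions of $2k$ variables that arise are determined, in a Lipschitz way, by finitely many derivatives at the origin. This follows from Hilbert's basis theorem, by an argument that is classical for Noetherian functions \cite{GK}. The model is thereby described by a fixed subanalytic set. As in \cite{D}, such a set has tangent cones. Uniform o-minimality gives more: it is close to a cone at all but a bounded number of scales, whatever the base point.

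\emph{The remainder is $o(d/n)$.} When $d$ is large, the estimator can align its weights with a few observations, on which the quadratic expansion is false. We show that this gains at most $(d/n)/T$, where $T\to\infty$ as $d/n\to0$. This replaces consistency in sup-norm.

\emph{The supremum is Gaussian to first order.} There is no central limit theorem at our disposal. We use Lindeberg's method on a smoothed maximum, as in \cite{C05}, over a net of cardinality $e^{O(d)}$.

\section{True and empirical excess risk bounds}\label{results}

\subsection{Main assumptions}

For a constant $A$, we assume the following.
\begin{itemize}
\item (\textbf{H1}) $\E\exp(\zeta^2/A^2)\le2$, and $\E\exp(\ip vX^2/A^2)\le2$ for every unit vector $v$.
\item (\textbf{H2}) The orthogonal projection of $X$ onto any subspace of dimension $2k$ has a density bounded by $A$.
\end{itemize}
In (M) both assumptions hold automatically, with $A$ depending on $\rho$. The conditions on $X$ also hold for Gaussian vectors with bounded mean and covariance spectrum bounded away from $0$ and $\infty$. They hold for independent centered sub-Gaussian coordinates with bounded densities as well \cite{RV}.

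\subsection{Theorems}

\begin{theorem}\label{main}
Consider (R), (C) or (M) under (\textbf{H1}) and (\textbf{H2}), and let $\eps\in(0,1)$. There are constants $c>0$ and $N<\infty$, depending only on $(\eps,k,\rho,A)$, with the following property. To each shape of $s_*$ corresponds a set $\mathcal E$ of at most $N$ integers such that, if
\begin{equation}\label{range}
1/c\le d\le cn\qquad\text{and}\qquad\lfloor\log_2(n/d)\rfloor\notin\mathcal E,
\end{equation}
then, with probability at least $1-e^{-cd}$, every model $M$ containing $s_*$ satisfies
\begin{equation}\label{concl}
\Big|p_1(M)-\frac{\W_M(\delta)^2}{n}\Big|\le\eps\frac dn,\qquad
\Big|p_2(M)-\frac{\W_M(\delta)^2}{n}\Big|\le\eps\frac dn .
\end{equation}
\end{theorem}

The target is arbitrary. It may vary with $n$ and be as close as one wishes to a smaller model. The set $\mathcal E$ does not depend on $d$, on the design or on the noise. For a fixed shape, the exceptional set disappears.

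\begin{theorem}\label{fixed}
In the setting of Theorem \ref{main}, let $c$ depend also on the shape of $s_*$. Then (\ref{concl}) holds with probability at least $1-e^{-cd}$ whenever $1/c\le d\le cn$, with $\W_M(0)$ in place of $\W_M(\delta)$. Moreover $\W_M(0)^2\le C(k,\rho,A)\,d$.

If $s_*$ is neither a constant function nor the standard normal density, then
\[
\W_M(0)^2\ge\sigma_{\min}^2(d-k-1),
\]
where $\sigma_{\min}=\inf\sigma$ in (R) and $\sigma_{\min}=1$ in (C) and (M).
\end{theorem}

So, for such a target with $\sigma_{\min}>0$, both $np_1/\W_M(0)^2$ and $np_2/\W_M(0)^2$ tend to $1$ in probability as soon as $d\to\infty$ and $d/n\to0$.

We turn to model selection. Let $n$ be even. Let $\hat R_M$, $\hat R_M'$ and $\hat R_M''$ be the minimal empirical risks of $M$ on the whole sample and on its two halves. In the spirit of resampling penalties \cite{A09}, put
\[
\hat p(M)=\hat R_M-\tfrac12(\hat R'_M+\hat R''_M)\ge0,\qquad
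\hat M_a\in\arg\min_{M\in\mathcal M}\{\hat R_M+a\,\hat p(M)\}.
\]
Here $\mathcal M$ is a family of models, at least one of which contains $s_*$. Let $\mathcal M_0$ consist of those $M\in\mathcal M$ with $\inf_{s\in M}P(\gamma(s)-\gamma(s_*))\le d/n$.

\begin{corollary}\label{slope}
With $c$, $N$ and $\mathcal E$ as in Theorem \ref{main} (but possibly with other values), under (\ref{range}) the following hold with probability at least $1-e^{-cd}$.
\begin{enumerate}
\item For $M\in\mathcal M_0$, both $p_1(M)$ and $p_2(M)$ are within $\eps d/n$ of $\hat p(M)$.
\item If $0\le a\le1-\eps$, then $p_1(\hat M_a)\ge\max_{M\in\mathcal M_0}p_1(M)-\eps d/n$.
\item If $1+\eps\le a\le1/\eps$, then $p_1(\hat M_a)\le\min_{M\in\mathcal M}p_1(M)+\eps d/n$.
\end{enumerate}
\end{corollary}

Thus $\hat p$ is the minimal penalty. The ideal penalty is $p_1+p_2$, up to a term that does not depend on $M$, and it equals $2\hat p$ to first order on $\mathcal M_0$. Every fixed $a>1$ is efficient here, and $a=2$ is the value for which the criterion estimates the risk.

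\subsection{Some additional comments}

The condition $d=o(n)$ is the natural limit of the equivalence. Already in linear regression with Gaussian design, $p_1/p_2\to1/(1-\alpha)$ when $d/n\to\alpha\in(0,1)$.

The results have limits. The size $k$ is bounded, the target belongs to the ambient class, the estimators are global minimizers, and the constants are not explicit. At the exceptional values of $n/d$, the proof gives only $p_1,p_2\le Cd/n$ for models containing $s_*$. Our theorems therefore complement those of \cite{S}, which allow misspecified linear models.

\section{The mixture case}\label{mixsec}

For $r>0$, let
\[
\xi_r(y)=\frac{e^{r^2y}-1-r^2y}{e^{r^2}-1-r^2},\qquad
E_r=\frac12\min_\phi\int_0^1\Big(\xi_r''(y)\phi(y)+\frac1{\phi(y)}\Big)dy ,
\]
where $\phi$ ranges over the continuous, positive, concave and nonincreasing functions on $[0,1]$. The number $E_r$ is the ground state energy of the spherical spin glass with covariance $\xi_r$ \cite{CS,JT}.

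\begin{theorem}\label{mix}
Consider (M), with a target of fixed shape that has $K_0$ distinct means $\mu_i^*$ of norm less than $\rho$ and positive weights. Let $r^2=\rho^2-\min_i|\mu^*_i|^2$ and $K_0\le K\le k$. Then, as $d\to\infty$,
\begin{equation}\label{two}
K_0+(K-K_0)E_r^2-o(1)\le\frac{\W_{M_K}(0)^2}{d}\le K+(K-K_0)E_\rho^2+o(1).
\end{equation}
If $s_*=N(0,I_d)$, $d\to\infty$ and $d/n\to0$, then, in probability,
\begin{equation}\label{exact}
\lim\frac nd\,p_1(M_K)=\lim\frac nd\,p_2(M_K)=1+(K-1)E_\rho^2 .
\end{equation}
Finally, $E_r^2>2$ for every $r>0$, and $E_r\to\infty$ as $r\to\infty$.
\end{theorem}

Under a standard normal target, the likelihood ratio statistic of $K$ components against one is therefore asymptotic to $(K-1)E_\rho^2d$. Wilks' approximation gives $(K-1)d$. The penalty $aKd/n$ selects $K=k$ if $a<E_\rho^2$ and $K=1$ if $a>E_\rho^2$, with probability tending to one. The ideal penalty has $a=2E_\rho^2$. So the linear growth, the jump and the factor two all occur.

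AIC corresponds to $a=2$, which is below the minimal value for every $\rho$. More generally, for every target in Theorem \ref{mix} with $K_0<k$, AIC selects $K>K_0$ with probability tending to one. Indeed, by (\ref{two}) and Theorem \ref{fixed}, passing from $K_0$ to $K_0+1$ components lowers $n\hat R$ by at least $(E_r^2-o(1))d$, while the penalty rises by $2(d+1)$. Models with $K<K_0$ have a bias of order one. Since the covariance is known, this linear growth is not caused by degenerate components, which is the explanation proposed in \cite{Ba} when variances are estimated.

\section{Proofs}\label{proofs}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $(k,\rho,A)$, whose values may change. There are finitely many models, so we may treat them one at a time. We always take $\delta$ small and $d$ large.

\subsection{Preliminaries}\label{prelim}

Let $q=2k$. Write the vectors $w_j$ or $\mu_j$ of $s_*$ as $U_0^\top\beta_j$, where $U_0$ is a $k\times d$ matrix with orthonormal rows and the $\beta_j$ are the columns of the square root of their Gram matrix. Let $\cU$ be the set of $q\times d$ matrices with orthonormal rows whose first $k$ rows form $U_0$.

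Let $\bar\Theta$ be the set of parameters of all networks, or all mixtures, in dimension $q$. Let $\Theta\subset\bar\Theta$ correspond to $M$. Both sets are compact and semialgebraic. For $\theta\in\bar\Theta$ and $u\in\R^q$, let $\varphi_\theta(u)$ be the network with parameter $\theta$, or
\[
\varphi_\theta(u)=\sum_j\pi_j\exp\big(\ip{\mu_j}{u}-|\mu_j|^2/2\big)\quad\text{in (M)}.
\]
The elements of $M$ are exactly the functions $\varphi_\theta(Ux)$ with $\theta\in\Theta$ and $U\in\cU$, multiplied in (M) by the standard normal density. The target corresponds, for every $U\in\cU$, to one function $\varphi_*=\varphi_{\theta_*}$, where $\theta_*$ depends only on the shape.

Put $\Delta_\theta=\varphi_\theta-\varphi_*$. In (R), (C) and (M) respectively, let
\[
\Omega_\theta=1,\qquad \Omega_\theta=2\int_0^1(1-t)\Lambda''(\varphi_*+t\Delta_\theta)\,dt,\qquad
\Omega_\theta=2\int_0^1\frac{(1-t)\,dt}{(\varphi_*+t\Delta_\theta)^2}.
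\]
Set $\varrho=\Omega_{\theta_*}^{1/2}$, $g_\theta=\varrho\Delta_\theta$ and $\omega_\theta=\Omega_\theta\Delta_\theta^2$. If $s$ corresponds to $(\theta,U)$, then $g_s=g_\theta\circ U$, and Taylor's formula gives
\begin{equation}\label{exp}
f_{\theta,U}:=\gamma(s)-\gamma(s_*)=-2\zeta g_\theta(UX)+\omega_\theta(UX),\qquad P\big(\zeta g_\theta(UX)\big)=0 .
\end{equation}
Networks and all their derivatives are bounded. Any mixture $\varphi$ satisfies $|\ln\varphi(u)|\le\rho|u|+\rho^2/2$ and $|\partial^\alpha\varphi|\le\rho^{|\alpha|}\varphi$. It follows that
\begin{equation}\label{env}
|f_{\theta,U}|\le C(1+|\zeta|+|UX|),\qquad|\Omega_\theta-\varrho^2|\le Ce^{C|u|}|\Delta_\theta| ,
\end{equation}
and that $\Omega_\theta^{\pm1}$, $\varrho^{\pm1}$ and their derivatives of any given order are bounded by $Ce^{C|u|}$.

Let $\mathcal H$ be the set of linear combinations of at most $k+2$ functions $\varphi_\theta$ with $\theta\in\bar\Theta$. Let $Jh(u)$ be the vector of the partial derivatives of $h$ at $u$ of orders $0$ to $N_0$. Let $\B$ be the Banach space of $C^m$ functions on $\R^q$ with finite norm
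\[
\|g\|=\max_{|\alpha|\le m}\sup_ue^{-\kappa|u|}|\partial^\alpha g(u)|,\qquad m=\max(N_0,2q).
\]
We use four lemmas, which are proved in Section \ref{tech}.

\begin{lemma}\label{geom}
One can choose $N_0$ and $\kappa$ so that, for all $h\in\mathcal H$ and $U\in\cU$, the quantities $|Jh(0)|$, $\|\varrho h\|$ and $\|(\varrho h)\circ U\|_2$ are within a factor $C$ of each other. Moreover, for $\theta\in\bar\Theta$,
\[
\|\omega_\theta\|\le C\|g_\theta\|^2,\qquad c\|g_\theta\|^2\le Pf_{\theta,U}\le C\|g_\theta\|^2,\qquad
\big|Pf_{\theta,U}-\|g_\theta\circ U\|_2^2\big|\le C\|g_\theta\|^3 .
\]
\end{lemma}

By a \emph{cone} we mean a nonempty subset $\cC$ of the closure in $\B$ of $\{\lambda g_\theta:\lambda\ge0,\ \theta\in\bar\Theta\}$ that is stable under multiplication by nonnegative scalars. Every $g\in\cC$ satisfies $P(\zeta g(UX))=0$ and $c\|g\|\le\|g\circ U\|_2\le C\|g\|$. Put
\[
I_\cC=\{(g,U)\in\cC\times\cU:\|g\circ U\|_2\le1\},\qquad\W(\cC)=\E\sup_{I_\cC}\G(g\circ U).
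\]
We say that $\cC$ \emph{$(\eta,R)$-approximates $M$ at scale $\delta$} if each of the two sets $\cC$ and $\{g_\theta/\delta:\theta\in\Theta\}$ has all its elements of norm at most $R$ within distance $\eta$ of the other set, in $\B$.

\begin{lemma}\label{scales}
Let $0<\eta<1<R$.
\begin{enumerate}
\item There is $N=N(\eta,R,k,\rho,A)$ such that, for each $\theta_*$ and for all but $N$ values of $\lfloor\log_2\delta^{-2}\rfloor$, either $\inf_\Theta\|g_\theta\|\ge R\delta$, or some cone $(\eta,R)$-approximates $M$ at scale $\delta$.
\item If $s_*\in M$, there is a cone $\cC_0$ with $\mathcal T_M=\{g\circ U:g\in\cC_0,\ U\in\cU\}$ that $(\eta,R)$-approximates $M$ at all scales $\delta\le\delta_0(\theta_*,\eta,R)$.
\end{enumerate}
\end{lemma}

Let $T=(\ln(1/\delta))^{3/4}$. For every fixed $b>0$,
\begin{equation}\label{T}
\delta e^{bT}\to0\quad\text{and}\quad e^{-bT^2}=o(\delta^{10})\qquad\text{as }\delta\to0 .
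\end{equation}
Let $\chi:\R^q\to[0,1]$ be $1$-Lipschitz, equal to $1$ for $|u|\le T$ and to $0$ for $|u|\ge T+1$. Define
\[
Z(g,U)=\delta^{-1}(P_n-P)\big(\zeta\,(\chi g)(UX)\big),
\]
which is linear in $g$. On $I=\{g:\|g\|\le1\}\times\cU$ we use the metric
\[
\dd\big((g,U),(g',U')\big)=\sup_ue^{-(\kappa+1)|u|}|g(u)-g'(u)|+\|U-U'\|_{\rm op}.
\]

\begin{lemma}\label{dev}
With probability at least $1-Ce^{-d}$, we have $|Z(a)-Z(a')|\le C\dd(a,a')^{1/4}$ on $I$, $|Z(g,U)|\le C\|g\|$ on $\B\times\cU$, and
\begin{equation}\label{key}
\big|P_nf_{\theta,U}-Pf_{\theta,U}+2\delta Z(g_\theta,U)\big|\le C\big(\delta\|g_\theta\|^2+\delta^2/T\big)\qquad\text{on }\bar\Theta\times\cU .
\end{equation}
\end{lemma}

\begin{lemma}\label{gauss}
We have $\E\sup_I\G(g\circ U)\le C\sqrt d$. For each $\eps>0$ there is $c=c(\eps,k,\rho,A)>0$ such that, if $1/c\le d\le cn$, every cone $\cC$ satisfies
\[
\PP\Big(\big|\sup_{I_\cC}Z-\W(\cC)/\sqrt d\,\big|>\eps\Big)\le e^{-cd}.
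\]
\end{lemma}

\subsection{Proofs of Section \ref{results}}

\begin{proposition}\label{prop}
There is a constant $R$ such that, for each $\eps>0$, there are $\eta,c>0$ with the following property. Suppose that $1/c\le d\le cn$ and that $\cC$ $(\eta,R)$-approximates $M$ at scale $\delta$. Then, with probability at least $1-e^{-cd}$, both $p_1(M)$ and $p_2(M)$ are within $\eps\delta^2$ of $\W(\cC)^2/n$. If $s_*\in M$, then also $|\W_M(\delta)^2-\W(\cC)^2|\le\eps d$.
\end{proposition}

\begin{proof}
We work on the event of Lemma \ref{dev}. By (\ref{key}) and Lemma \ref{geom},
\begin{equation}\label{low}
P_nf_{\theta,U}\ge c\|g_\theta\|^2-C\delta\|g_\theta\|-C\delta^2 .
\end{equation}
Since $0\in\cC$, some $\theta_0\in\Theta$ has $\|g_{\theta_0}\|\le\eta\delta\le\delta$, and then $P_nf_{\theta_0,U}\le C\delta^2$. Hence every minimizer $(\hat\theta,\hat U)$ has $\|g_{\hat\theta}\|\le C\delta$.

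Let $S=\sup_{I_\cC}Z$, so that $0\le S\le C$. Put $Q(g,U)=2Z(g,U)-\|g\circ U\|_2^2$. If $g\in\cC$ and $t=\|g\circ U\|_2$, homogeneity gives
\begin{equation}\label{ray}
Q(g,U)\le2St-t^2=S^2-(t-S)^2 .
\end{equation}
Optimizing along rays shows that $\sup_{\cC\times\cU}Q=S^2$. This supremum is approached by elements with $t\le S$, hence with $\|g\|\le C$. We choose $R$ larger than these constants.

Let $\tau=\eta+\delta+1/T$. If $\|g-g_\theta/\delta\|\le\eta$ and one of $g$, $g_\theta/\delta$ has norm at most $R$, then Lemmas \ref{geom} and \ref{dev} give
\[
\big|\delta^{-2}P_nf_{\theta,U}+Q(g,U)\big|\le C\tau,\qquad\big|\delta^{-2}Pf_{\theta,U}-\|g\circ U\|_2^2\big|\le C\tau .
\]
Using the approximation in both directions, we get $|\delta^{-2}p_2-S^2|\le C\tau$. Now choose $g\in\cC$ within $\eta$ of $g_{\hat\theta}/\delta$. Then $Q(g,\hat U)\ge S^2-C\tau$, so (\ref{ray}) gives $|\|g\circ\hat U\|_2-S|\le C\sqrt\tau$. Therefore $|\delta^{-2}p_1-S^2|\le C\sqrt\tau$. Lemma \ref{gauss} gives the first claim, since $\W(\cC)\le C\sqrt d$ and $\delta^2/d=1/n$.

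For the second claim, $\W_M(\delta)$ is the expected supremum of $\G(g\circ U)$ over the pairs $(g_\theta/\delta,U)$ with $\|g_\theta\circ U\|_2\le\delta$. Each such pair is within $C\eta$ in $\B$ of a pair of $I_\cC$ with the same $U$, and conversely. To see this, shrink the cone element by a factor $1-C\eta$. The first part of Lemma \ref{gauss} then gives $|\W_M(\delta)-\W(\cC)|\le C\eta\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
If $s_*\in M$, then $\inf_\Theta\|g_\theta\|=0$. So Theorem \ref{main} follows from Lemma \ref{scales}(1) and Proposition \ref{prop}. Theorem \ref{fixed}, apart from its lower bound, follows in the same way from Lemma \ref{scales}(2), because $\W(\cC_0)=\W_M(0)$.

For the lower bound, note that $\varphi_*$ is not constant, so $\partial_i\varphi_*\not\equiv0$ for some $i\le k$. The model is invariant under rotations of $\R^d$. Let $v$ be orthogonal to the rows of $U_0$, and rotate $s_*$ in the plane spanned by $v$ and the $i$-th row. Differentiating in the angle shows that $\mathcal T_M$ contains $\ip vx\,(\varrho\,\partial_i\varphi_*)(Ux)$, where the second factor depends only on $U_0x$. By analyticity and (\textbf{H2}), these functions form a linear space of dimension $d-k$. On this space $\E\,\G(h)^2\ge\sigma_{\min}^2\|h\|_2^2$. Hence
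\[
\W_M(0)\ge\sigma_{\min}\E|N(0,I_{d-k})|\ge\sigma_{\min}\sqrt{d-k-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{slope}]
Use Proposition \ref{prop} with accuracy $\eps'$, a small multiple of $\eps^3$. Apply Lemma \ref{scales}(1) with a radius $R_1\ge2R$ that is large in terms of $\eps$. Every model then falls into one of two cases.

Suppose first that a cone $\cC$ approximates $M$. Then $M\in\mathcal M_0$, if $\eta$ is small. The same cone $(\eta,R)$-approximates $M$ at scale $\sqrt2\delta$, so Proposition \ref{prop} also applies to both half-samples. Write $w=\W(\cC)^2/n\le C\delta^2$. Up to errors $C\eps'\delta^2$, we obtain $p_1=p_2=w$, and the empirical excess risk on each half is $2w$. Hence $\hat p=w+O(\eps'\delta^2)$, which proves the first assertion for $M$. It also gives
\[
\hat R_M+a\hat p(M)-P_n\gamma(s_*)=(a-1)p_1(M)+O\big((1+a)\eps'\delta^2\big).
\]

Otherwise $\inf_\Theta\|g_\theta\|\ge R_1\delta$. By Lemma \ref{geom} and (\ref{low}), both $Pf_{\theta,U}$ and $P_nf_{\theta,U}$ then exceed $cR_1^2\delta^2$ on $\Theta\times\cU$. Such a model is not in $\mathcal M_0$. Since $\hat p\ge0$ and $a\le1/\eps$, its criterion and its risk exceed those of all models of the first kind, of which there is at least one. The last two assertions follow by dividing the displayed identity by $|a-1|\ge\eps$.
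\end{proof}

\subsection{Proof of Theorem \ref{mix}}

Write $x=(x',x'')$, where $x'$ is the projection onto the span of the true means. Under $P$, the vector $x''$ is standard normal, of dimension $d''\ge d-k$, and independent of $x'$. Let $h_{\mu'}(x')$ be the ratio of the density of $N(\mu',I)$ to the density of $x'$, and let $\bar h_{\mu'}=h_{\mu'}/\|h_{\mu'}\|_2$. We have $\|h_{\mu'}\|_2\ge1$. For a unit vector $v$, put $b_r^2=e^{r^2}-1-r^2$ and
\[
e_{r,v}(x'')=b_r^{-1}\big(e^{r\ip v{x''}-r^2/2}-1-r\ip v{x''}\big),\qquad e_{0,v}(x'')=\frac{\ip v{x''}^2-1}{\sqrt2}.
\]
The Hermite expansion shows that $r\mapsto e_{r,v}$ is Lipschitz on $[0,\rho]$ with values in $L_2$, and that
\begin{equation}\label{pos}
P(e_{r,v}e_{\tilde r,\tilde v})=\frac{e^y-1-y}{b_rb_{\tilde r}}\ge0,\qquad y=r\tilde r\ip v{\tilde v}.
\end{equation}
Call $\bar h_{\mu'}e_{r,v}$ an \emph{atom}, for $|\mu'|\le\rho$ and $0\le r\le\rho$. Atoms have norm one and nonnegative inner products. For fixed $\mu'$ and $r>0$, the process $v\mapsto\G(\bar h_{\mu'}e_{r,v})$ has covariance $\xi_r(\ip v{\tilde v})$.

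\medskip\noindent\emph{Upper bound.} A mixture $s$ with means $\mu_j=(\mu_j',\mu_j'')$ satisfies $g_s=g^0+g^1+g^2$, where
\[
g^0=\sum_j\pi_jh_{\mu_j'}-1,\qquad g^1=\sum_j\pi_jh_{\mu'_j}\ip{\mu_j''}{x''},\qquad
g^2=\sum_j\pi_jb_{|\mu''_j|}\,h_{\mu'_j}\,e_{|\mu_j''|,\mu_j''/|\mu_j''|}.
\]
These terms have Hermite degree $0$, $1$ and at least $2$ in $x''$, so they lie in three fixed orthogonal subspaces. Let $\W_0,\W_1,\W_2$ be the widths of the unit balls of the three projections of $\mathcal T_{M_K}$. By the Cauchy--Schwarz and Gaussian Poincar\'e inequalities,
\[
\W_{M_K}(0)^2\le\W_0^2+\W_1^2+\W_2^2+3 .
\]

Let $\mathcal A$ be the set of unit-norm linear combinations of the constant function and at most $K$ functions $h_{\mu'}$. By Lemma \ref{geom}, $\mathcal A$ is bounded in $\B$. By (\ref{ent}) below and Dudley's bound, its width is at most $C$. So $\W_0\le C$.

Next, $g^1=\sum_{i\le K}a_i(x')\ip{v_i}{x''}$ with at most $K$ orthonormal functions $a_i\in\mathcal A$. Chevet's inequality gives $\W_1\le\sqrt K(\sqrt d+C)$. If $s_*=N(0,I_d)$, the space of $x'$ is trivial and $g^1$ is linear, so that $\W_1\le\sqrt d$.

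We claim that the third projection consists of nonnegative combinations of at most $K-K_0$ atoms. Fix $d$ and consider a sequence along which $g_s/t$ converges, with $t\downarrow0$. Pass to a subsequence along which the weights and the means converge. By identifiability, the sets $J_i=\{j:\mu_j\to\mu_i^*\}$ are nonempty, the total weight of $J_i$ tends to the true weight of $\mu_i^*$, and all other weights tend to $0$.

Since atoms have nonnegative inner products, $\|g^2\|_2=O(t)$ forces $\pi_j|\mu_j''|^2=O(t)$ for each $j$. Thus $\pi_j|\mu_j''|=O(\sqrt{\pi_jt})$, and
\[
g^1=\sum_ih_{\mu_i^*}\Big\langle\sum_{j\in J_i}\pi_j\mu_j'',\,x''\Big\rangle+o(\sqrt t).
\]
The functions $h_{\mu_i^*}$ are linearly independent and $\|g^1\|_2=O(t)$. So the weighted mean $\bar\mu_i''$ of the $\mu_j''$ over $J_i$ is $o(\sqrt t)$. Up to $o(t)$, the contribution of $J_i$ to $g^2$ is $\frac12h_{\mu_i^*}$ times the centered quadratic form in $x''$ with matrix
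\[
\sum_{j\in J_i}\pi_j\mu_j''\mu_j''^\top=\sum_{j\in J_i}\pi_j(\mu_j''-\bar\mu_i'')(\mu_j''-\bar\mu_i'')^\top+o(t).
\]
After division by $t$, any limit of this matrix is positive semidefinite with rank at most $|J_i|-1$. It therefore yields at most $|J_i|-1$ atoms with $r=0$. Each index outside the sets $J_i$ yields at most one atom. This proves the claim.

A nonnegative combination of atoms with coefficients $a_j$ has squared norm at least $\sum a_j^2$. Hence $\W_2\le\sqrt{K-K_0}\;\E H_+$, where $H$ is the supremum of $\G$ over all atoms.

We have $\xi_r(y)=y^2\psi(r^2y)/\psi(r^2)$, where $\psi(z)=\int_0^1(1-l)e^{lz}dl$ is increasing and log-convex. So $\xi_r(y)$ is nonincreasing in $r$ for every $y\in[-1,1]$. Consequently, for every $\eta>0$,
\[
\|\bar h_{\mu'}e_{r,v}-\bar h_{\tilde\mu'}e_{\tilde r,\tilde v}\|_2^2\le(1+\eta)\|e_{\rho,v}-e_{\rho,\tilde v}\|_2^2+C_\eta\big(|r-\tilde r|^2+|\mu'-\tilde\mu'|^2\big).
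\]
The Sudakov--Fernique inequality and (\ref{GS}) give $\E H_+\le(E_\rho+o(1))\sqrt d$. This proves the upper bound in (\ref{two}), and the bound $1+(K-1)E_\rho^2+o(1)$ for the standard normal target.

\medskip\noindent\emph{Lower bound.} Let $\mu_1^*$ have minimal norm. We may shift each true mean by $O(t)$ in the $x''$ directions. We may also transfer weights of order $t$ from $\mu_1^*$ to $K-K_0$ new means $(\mu_1^*,rv_j)$, which have norm $\rho$. Differentiating at $t=0$ shows that $\mathcal T_{M_K}$ contains all functions
\[
h^1+\sum_{j\le K-K_0}a_j\bar h_{\mu_1^*}e_{r,v_j},\qquad a_j\ge0,\quad h^1\in V:=\Big\{\sum_ih_{\mu_i^*}\ip{u_i}{x''}:u_i\in\R^{d''}\Big\}.
\]
The space $V$ has dimension $K_0d''$ and is orthogonal to the atoms.

Let $h^1$ be the random element that represents $\G$ on $V$. Take $a_j=E_r\sqrt d$, and take the $v_j$ from Lemma \ref{peaks}, with its accuracy tending slowly to $0$. With $L=K_0+(K-K_0)E_r^2$, the resulting function $h$ satisfies
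\[
\E\,\G(h)\ge(L-o(1))d,\qquad\E\|h\|_2^2\le(L+o(1))d .
\]
By the Cauchy--Schwarz and Poincar\'e inequalities, $(\E\,\G(h))^2\le(\W_{M_K}(0)^2+1)\,\E\|h\|_2^2$. The lower bound in (\ref{two}) follows. For the standard normal target $r=\rho$, so the two bounds agree, and Theorem \ref{fixed} gives (\ref{exact}).

\medskip\noindent\emph{Size of $E_r$.} Put $t=r^2$. The arithmetic--geometric mean inequality gives
\[
E_r^2\ge\Big(\int_0^1\sqrt{\xi_r''}\Big)^2=\frac{4(e^{t/2}-1)^2}{e^t-1-t}.
\]
This exceeds $2$, because $2(e^{t/2}-1)^2-(e^t-1-t)$ vanishes at $0$ and has derivative $(e^{t/2}-1)^2$.

For $t>1$, let $y_0=1-1/t$ and let $\phi$ be the minimizer. Monotonicity gives $\int\xi_r''\phi\ge\xi_r'(y_0)\phi(y_0)$. Concavity gives $\phi(y)\le t(1-y)\phi(y_0)$ for $y\le y_0$. Hence
\[
E_r^2\ge\Big(\int_0^1\xi_r''\phi\Big)\Big(\int_0^1\frac1\phi\Big)\ge\xi_r'(y_0)\frac{\ln t}t\sim\frac{\ln t}e\qquad(t\to\infty).\qquad\blacksquare
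\]

\subsection{Technical lemmas}\label{tech}

\begin{proof}[Proof of Lemma \ref{geom}]
We first find $N_0$ such that, for every multi-index $\alpha$,
\begin{equation}\label{det}
|\partial^\alpha h(u)|\le C_\alpha|Jh(u)|\qquad(h\in\mathcal H,\ u\in\R^q).
\end{equation}

For networks, $\tanh'=1-\tanh^2$. By induction on $j$, each $\partial_iz_j$ is a polynomial in the parameters and in $z_1,\dots,z_j$. A function $h\in\mathcal H$ is a fixed polynomial $\Pi$ in its coefficients $\lambda$, the parameters of the $k+2$ networks, and their hidden units. Each $\partial_i$ acts as a derivation of this polynomial ring. By Hilbert's basis theorem, the ideal generated by all iterated derivatives of $\Pi$ is generated by those of order at most some $N_0$. So $\partial^\alpha h$ is a linear combination of the entries of $Jh$ with polynomial coefficients. By homogeneity we may assume $|\lambda|\le1$. All the variables are then bounded, which gives (\ref{det}).

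For mixtures, $h$ is a combination of $L=k(k+2)$ exponentials $e^{\ip{\mu_j}u}$ with $|\mu_j|\le\rho$. For each $i$ it is annihilated by $\prod_j(\partial_i-\mu_{j,i})$, a monic operator with bounded coefficients. So (\ref{det}) holds with $N_0=q(L-1)$.

By (\ref{det}) and Gr\"onwall's lemma,
\begin{equation}\label{gron}
e^{-C|u|}|Jh(0)|\le|Jh(u)|\le e^{C|u|}|Jh(0)| .
\end{equation}
With the bounds on $\varrho^{\pm1}$ and $\Omega_\theta$, this shows that, for $\kappa$ large, $\|\varrho h\|$ is comparable to $|Jh(0)|$ and $\|\omega_\theta\|\le C\|g_\theta\|^2$. By (\textbf{H1}), $|UX|$ is sub-Gaussian, so $\|g\circ U\|_{L_p}\le C_p\|g\|$ for all $p$. Together with (\ref{exp}) and (\ref{env}), this gives all the upper bounds.

For the lower bounds, choose $R_0$ with $\PP(|UX|>R_0)\le1/4$ for all $U$. We claim that some $c>0$ satisfies
\[
\operatorname{Leb}\{|u|\le R_0:|h(u)|\le c\}\le1/(4A)\qquad\text{whenever }h\in\mathcal H,\ |Jh(0)|=1 .
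\]
Otherwise, by (\ref{det}), (\ref{gron}) and the Arzel\`a--Ascoli theorem, a sequence of such functions converges locally, with all derivatives, to a smooth function whose zero set has positive measure. All derivatives of a smooth function vanish at almost every point of its zero set. This contradicts the lower bound in (\ref{gron}), which passes to the limit.

By (\textbf{H2}), with probability at least $1/2$ we therefore have $|UX|\le R_0$ and $|h(UX)|\ge c|Jh(0)|$. Since $\varrho$ and $\Omega_\theta$ are bounded below on that ball, and $Pf_{\theta,U}=P\omega_\theta(UX)$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{scales}]
Let $\Sigma=\{J\Delta_\theta(0):\theta\in\Theta\}$. Any linear combination of $\Delta_\theta$ and $\Delta_{\theta'}$ belongs to $\mathcal H$. By Lemma \ref{geom}, it suffices to prove the approximations for $\Sigma/\delta$ in Euclidean norm, with $\eta$ and $R$ changed by constant factors.

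Put $D_v(t)=\min\{1,\operatorname{dist}(v,\Sigma/t)\}$. The map $\theta\mapsto J\varphi_\theta(0)$ is analytic, and $\Theta$ and $\bar\Theta$ are compact and semialgebraic. So $(\theta_*,v,t)\mapsto D_v(t)$ is definable in the o-minimal structure $\R_{\rm an}$. Hence $t\mapsto D_v(t)$ has a number of monotone pieces that is bounded independently of $(\theta_*,v)$. Its total variation is therefore at most $C$. Also, $D_v(t)$ is $1$-Lipschitz in $v$.

(1) Let $L=R/\eta$ and $b=\operatorname{dist}(0,\Sigma)$. Call $\delta$ \emph{bad} if $\eta\delta<b<R\delta$, or if $D_v$ oscillates by more than $\eta$ on $[\delta/L,L\delta]$ for some $|v|\le R$. In the second case, $D_v$ oscillates by more than $\eta/3$ for some $v$ in a fixed finite $(\eta/3)$-net of the ball. Group the values of $\delta$ according to $\lfloor\log_2\delta^{-2}\rfloor$. Each $t$ lies in the windows $[\delta/L,L\delta]$ of at most $C\ln(2L)$ groups. By the bound on the total variation, a bounded number of groups contain a bad $\delta$.

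Suppose that $\delta$ is not bad and that $b<R\delta$, so that $b\le\eta\delta$. Let
\[
\Sigma'=\{0\}\cup\{\lambda y:\lambda\ge0,\ y\in\Sigma,\ \eta\delta\le|y|\le R\delta\}.
\]
A point of $\Sigma/\delta$ of norm at most $R$ belongs to $\Sigma'$ or is within $\eta$ of $0$. Conversely, let $v\in\Sigma'$ with $|v|\le R$. If $|v|\le\eta$, then $v$ is within $2\eta$ of $\Sigma/\delta$. Otherwise $v\in\Sigma/t$ for some $t\in[\delta/L,L\delta]$. Then $D_v(t)=0$, so $D_v(\delta)\le\eta$. The corresponding multiples of the functions $g_\theta$ form the required cone.

(2) Now $0\in\Sigma$. Let $\Sigma_0$ be the set of limits of sequences $y_i/t_i$ with $y_i\in\Sigma$ and $t_i\downarrow0$. By compactness, as $t\to0$ the points of $\Sigma/t$ of norm at most $R$ approach $\Sigma_0$ uniformly. For $v\in\Sigma_0$, the function $D_v$ is monotone near $0$ and tends to $0$ along a sequence. So $D_v(t)\to0$, and the convergence is uniform for $|v|\le R$ by the Lipschitz property.

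By Lemma \ref{geom}, if $J\Delta_{\theta_i}(0)/t_i$ converges, then $g_{\theta_i}/t_i$ is Cauchy in $\B$. Let $\cC_0$ be the set of these limits. The equivalence of norms passes to the limit, so $\cC_0$ approximates $M$ at all small scales.

Clearly $g\circ U\in\mathcal T_M$ for $g\in\cC_0$. Conversely, if $g_{\theta_i}\circ U_i/t_i$ converges in $L_2$, then $J\Delta_{\theta_i}(0)/t_i$ is bounded. Along a subsequence, $g_{\theta_i}/t_i\to g\in\cC_0$ and $U_i\to U$, and the limit is $g\circ U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dev}]
We first bound the covering numbers of $I$. In the metric $\dd$, values of $g$ at $|u|>\ln(8/\eta)$ contribute at most $\eta/4$. The remaining ball is covered by $C\ln^q(8/\eta)$ unit cubes. On each cube, the $C^m$ unit ball has sup-norm entropy at most $C\eta^{-q/m}\le C\eta^{-1/2}$. The entropy of $\cU$ is at most $qd\ln(C/\eta)$. So, for $\eta\le4$,
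\begin{equation}\label{ent}
\ln N(\{\|g\|\le1\},\eta)\le C\eta^{-3/4},\qquad\ln N(I,\dd,\eta)\le Cd\,\eta^{-3/4}.
\end{equation}

Take two points of $I$ at distance $\dd$, and let $W=\zeta\,[(\chi g)(UX)-(\chi g')(U'X)]$. Then
\[
|W|\le C\dd\,V\min\{e^{(\kappa+1)(T+1)},e^{(\kappa+1)(|UX|+|U'X|)}\},\qquad V=|\zeta|\Big(1+\frac{|(U-U')X|}{\|U-U'\|_{\rm op}}\Big),
\]
with $0/0=0$. By (\textbf{H1}), $\|V\|_{L_p}\le Cp$. Use the second term of the minimum for two factors of $|W|$, and the first term for the others. The Cauchy--Schwarz inequality gives
\[
\E|W|^p\le p!\,(C\dd)^pe^{(\kappa+1)(T+1)(p-2)},\qquad p\ge2 .
\]
By Bernstein's inequality and (\ref{T}), the increments of $Z$ satisfy (\ref{incr}). The chaining bound of Section \ref{tools} gives the first assertion. The second follows by linearity, since $Z(0,U)=0$. The same argument with $\zeta$ replaced by $1$ gives
\[
|(P_n-P)(\chi\omega_\theta)(UX)|\le C\delta\|\omega_\theta\|\le C\delta\|g_\theta\|^2 .
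\]

It remains to bound $(P_n-P)((1-\chi(UX))f_{\theta,U})$. For a $q\times d$ matrix $U$, put
\[
\tau_U=(|UX|-T/2)_+,\qquad\Upsilon_U=(1+|\zeta|)\tau_U+\tau_U^2 .
\]
If $|UX|>T$, then $\tau_U\ge T/2$ and $|UX|\le2\tau_U$. So (\ref{env}) gives
\[
(1-\chi(UX))\,|f_{\theta,U}|\le C\Upsilon_U/T .
\]
The map $U\mapsto\Upsilon_U$ is convex. The unit ball of the operator norm lies in the convex hull of $5^{qd}$ matrices of norm at most $2$, namely twice a $(1/2)$-net. For any matrix $U$ of norm at most $2$, (\textbf{H1}) and (\ref{T}) give
\[
\E e^{c\Upsilon_U}\le1+(\E e^{2c\Upsilon_U})^{1/2}\,\PP(|UX|>T/2)^{1/2}\le1+\delta^2 .
\]
Hence $P\Upsilon_U\le C\delta^2$, and $\PP(nP_n\Upsilon_U\ge x)\le e^{d-cx}$. A union bound and convexity show that $\sup_{\cU}P_n\Upsilon_U\le C\delta^2$ with probability at least $1-e^{-d}$. With (\ref{exp}), this proves (\ref{key}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
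The increments of $\G(g\circ U)$ on $I$ have standard deviation at most $C\dd$. By (\ref{ent}) and Dudley's bound, its expected supremum is at most $C\sqrt d$, and its expected oscillation at distance $\eta$ is at most $C\eta^{5/8}\sqrt d$.

On $I_\cC$ we have $\|g\|\le C$. Take an $\eta$-net $\mathcal N\subset I_\cC$ with $\ln|\mathcal N|\le Cd\eta^{-3/4}$. On the event of Lemma \ref{dev},
\[
\big|\sup_{I_\cC}Z-\max_{\mathcal N}Z\big|\le C\eta^{1/4}.
\]

Write $(dZ(a))_{a\in\mathcal N}=\sum_{i\le n}y_i$, where the $y_i$ are i.i.d.\ centered vectors. Their coordinates are the centered variables $\delta\zeta_i(\chi g)(UX_i)$. Let $y_i'$ be independent centered Gaussian vectors with the same covariance. By (\ref{T}), removing $\chi$ changes $\zeta(\chi g)(UX)$ by at most $C\delta$ in $L_2(P)$, and the untruncated variable is centered. Hence, for $\delta$ small in terms of $\eta$,
\begin{equation}\label{gm}
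\Big|\E\max_a\sum_iy_i'(a)-\sqrt d\,\W(\cC)\Big|\le C\eta^{5/8}d+C\delta\sqrt{d\ln|\mathcal N|}\le C\eta^{1/4}d .
\end{equation}

Let $\beta=\eta^{-2}$ and $F(x)=\beta^{-1}\ln\sum_ae^{\beta x(a)}$. Then $0\le F-\max\le C\eta d$. For $|t|\le1$, put $\Psi=e^{tF}$. Let $\langle\cdot\rangle_x$ denote the average over $a$ with weights proportional to $e^{\beta x(a)}$. For $0\le l\le1$, direct differentiation gives
\begin{align*}
\Big|\frac{d^3}{dl^3}\Psi(x+ly)\Big|&\le C\beta^2\Psi(x+ly)\langle|y|^3\rangle_{x+ly}
=C\beta^2\Psi(x)\,\langle e^{l\beta y}\rangle_x^{t/\beta-1}\langle|y|^3e^{l\beta y}\rangle_x\\
&\le C\beta^2\Psi(x)\,\langle e^{2\beta|y|}\rangle_x\langle|y|^3e^{\beta|y|}\rangle_x
\le C\beta^2\Psi(x)\,\langle|y|^3e^{3\beta|y|}\rangle_x .
\end{align*}
The last two steps use Jensen's inequality and the positive correlation of increasing functions of $|y|$.

Each coordinate of $y_i$ or $y_i'$ has sixth moment at most $C\delta^6$. Its sub-Gaussian norm is at most $C\delta e^{\kappa(T+1)}$, which is at most $1/\beta$ for small $\delta$. So $\E|y(a)|^3e^{3\beta|y(a)|}\le C\delta^3$. Since the first two moments agree, Taylor's formula gives
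\[
|\E\Psi(x+y_i)-\E\Psi(x+y_i')|\le C\beta^2\delta^3\Psi(x).
\]
Also, $F(x+y_i')-F(x)$ has mean in $[0,C\beta\delta^2]$. By Jensen's inequality, $\E\Psi(x+y_i')\ge\Psi(x)/2$. Replacing the summands one at a time, and then using Gaussian concentration, we obtain
\[
\E e^{tF(\sum y_i)}\le(1+C\beta^2\delta^3)^n\,\E e^{tF(\sum y'_i)}\le\exp\Big(C\beta^2\delta d+t\,\E F\big(\textstyle\sum y'_i\big)+Ct^2d\Big).
\]
Take $t=\pm c\eta$, with $\delta$ small in terms of $\eta$. Markov's inequality shows that $|F(\sum y_i)-\E F(\sum y_i')|\le\eta d$ with probability at least $1-2e^{-c\eta^2d}$. Combine this with (\ref{gm}) and choose $\eta$ small.
\end{proof}

The last lemma provides almost orthogonal near-maximizers of the spin glass. Statements of this kind are known \cite{C14,CS,HS}. We give a short proof that allows odd interactions, following the chaos expansion method of \cite{C14}.

\begin{lemma}\label{peaks}
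Fix $r,\eta>0$ and an integer $L$. Let $e_v$, $v\in S^{d-1}$, be vectors of a Hilbert space with $\ip{e_v}{e_{\tilde v}}=\xi_r(\ip v{\tilde v})$, and let $\G$ be an isonormal process on that space. For $d$ large, there are random unit vectors $v_1,\dots,v_L$, on an enlarged probability space, such that
\[
\E\,\G(e_{v_j})\ge(E_r-\eta)\sqrt d,\qquad\E\ip{e_{v_i}}{e_{v_j}}\le\eta\quad(i\ne j).
\]
\end{lemma}

\begin{proof}
Let $\G_j=\sqrt\tau\,\G+\sqrt{1-\tau}\,\G_j'$, where the $\G'_j$ are independent copies of $\G$. Given these processes, draw the $v_j$ independently, with densities proportional to $\exp(\beta\sqrt d\,\G_j(e_v))$ with respect to the uniform probability $dv$.

Since relative entropy is nonnegative, the conditional mean of $\G_j(e_{v_j})$ is at least
\[
(\beta\sqrt d)^{-1}\ln\int\exp\big(\beta\sqrt d\,\G_j(e_v)\big)\,dv .
\]
Restrict this integral to the cap of radius $l$ around the maximizer, which has measure at least $(l/3)^d$. We have $\|e_v-e_{\tilde v}\|\le C_r|v-\tilde v|$, so Dudley's bound and (\ref{GS}) give
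\[
\E\,\G_j(e_{v_j})\ge\Big(E_r-o(1)-C_rl\sqrt{\ln(3/l)}-\beta^{-1}\ln(3/l)\Big)\sqrt d .
\]
Also $\E\,\G_j'(e_{v_j})\le(E_r+o(1))\sqrt d$. The first claim follows by taking $l$ small, $\beta$ large and $\tau<1$ close to $1$.

Let $\mathbf m(\G_j)$ be the conditional mean of $e_{v_j}$. The processes $\G_i$ and $\G_j$ have correlation $\tau$. The formulas of Mehler and Stroock give
\[
\E\ip{e_{v_i}}{e_{v_j}}=\sum_{p\ge0}\tau^pa_p,\qquad a_p=\frac{\|\E D^p\mathbf m\|^2}{p!},\qquad\sum_pa_p=\E\|\mathbf m\|^2\le1 .
\]
The derivative $D^p\mathbf m$ is $(\beta\sqrt d)^p$ times the cumulant tensor of order $p+1$ of $e_v$ under the Gibbs measure. This tensor is a linear combination, with coefficients depending only on $p$, of Gibbs averages of $e_{u_0}\otimes\dots\otimes e_{u_p}$. Here the $u_i$ are Gibbs samples, some of which may coincide.

The expectation of such a term has squared norm $\E\prod_{i=0}^p\xi_r(\ip{u_i}{\tilde u_i})$, where $(\tilde u_i)$ comes from an independent copy of the whole system. By rotational invariance, $u_i$ and $\tilde u_i$ are independent and uniform on the sphere. Since $0\le\xi_r(y)\le y^2$, H\"older's inequality bounds this squared norm by $C_pd^{-p-1}$. Thus $a_p\le C_p\beta^{2p}/d$ for each $p$, and $\sum_p\tau^pa_p\to0$ as $d\to\infty$.
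\end{proof}

\subsection{Tools}\label{tools}

\emph{Standard results.} We use Bernstein's inequality, Gaussian concentration, the Gaussian Poincar\'e inequality, Dudley's bound and the Sudakov--Fernique inequality \cite{BLM}. We also use the entropy of $C^m$ balls \cite[Theorem 2.7.1]{VW} and the formulas of Mehler and Stroock \cite[Chapter 2]{NP}. Chevet's inequality \cite[Theorem 3.20]{LT} states that, for subsets $\mathcal A$ and $\mathcal A'$ of unit balls of Hilbert spaces, the Gaussian width of $\{a\otimes a':a\in\mathcal A,\ a'\in\mathcal A'\}$ is at most the sum of their widths.

\medskip\noindent\emph{O-minimality} \cite{vD,vDM}. The structure $\R_{\rm an}$ is o-minimal, and the restriction of an analytic map to a compact semialgebraic set is definable in it. For a definable family of real functions of one variable, there is a bound, uniform over the family, on the number of intervals needed to make each function piecewise monotone.

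\medskip\noindent\emph{Ground state energy} \cite[Theorem 1]{CS}. Let $H_d$ be the centered Gaussian process on $S^{d-1}$ with covariance $\xi_r(\ip v{\tilde v})$. Then
\begin{equation}\label{GS}
d^{-1/2}\,\E\max_vH_d(v)\to E_r .
\end{equation}
In the notation of \cite{CS}, our function $\phi$ is $\phi(y)=L-\int_0^y\alpha$, and there is no external field.

\medskip\noindent\emph{Chaining.} Let $(I,\dd)$ have diameter at most $4$ and satisfy the second bound in (\ref{ent}). Let $Z$ be a continuous process such that, for all $x>0$,
\begin{equation}\label{incr}
\PP\Big(|Z(a)-Z(a')|>C\dd(a,a')\big(\sqrt{x/d}+x/d\big)\Big)\le2e^{-x}.
\end{equation}
Then $|Z(a)-Z(a')|\le C\dd(a,a')^{1/4}$ for all $a,a'$, with probability at least $1-Ce^{-d}$.

To see this, take nets at the scales $2^{-j}$, $j\ge-2$. Apply (\ref{incr}) with $x=Cd\,2^{3j/4}$ to all pairs from the nets of levels $j$ and $j+1$ that are at distance at most $3\cdot2^{-j}$. Outside an event of probability $Ce^{-d}$, every such increment is at most $C2^{-j/4}$. Summing from the scale of $\dd(a,a')$ downwards gives the bound.

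\end{document}
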